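\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\wrho}{\widehat{\rho}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ass}{Ass}

\title[Rational resurgence via the Hilbert basis theorem]{Rationality of resurgence via the Hilbert basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale and Drabkin proved that an ideal whose symbolic Rees algebra is Noetherian has rational resurgence and rational asymptotic resurgence. We give a short proof which uses nothing deeper than the Hilbert basis theorem. It needs no valuations, integral closures, or Brian\c{c}on-Skoda theorem, and it works over any Noetherian ring. The main step is an elementary proof of the theorem of Nagata and Rees that Samuel's limit for a pair of ideals is rational.
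\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper ideal of $R=K[x_1,\ldots,x_\ell]$, where $K$ is a field. Alongside the ordinary powers $I^r$ one has the \textit{symbolic powers} $I^{(s)}=\bigcap_{P\in\Ass(R/I)}(I^sR_P\cap R)$, which assemble into the \textit{symbolic Rees algebra} $R_s(I)=\bigoplus_{s\ge 0}I^{(s)}$. The \textit{containment problem} asks for the pairs of positive integers $(s,r)$ with $I^{(s)}\subset I^r$. Two numbers summarize the answer. They are the \textit{resurgence} of Bocci and Harbourne~\cite{BH10},
\[
\rho(I)=\sup\left\{\frac{s}{r}\,\,\middle|\,\, I^{(s)}\not\subset I^r\right\},
\]
and the \textit{asymptotic resurgence} of Guardo, Harbourne, and Van Tuyl~\cite{GHV13},
\[
\wrho(I)=\sup\left\{\frac{s}{r}\,\,\middle|\,\, I^{(st)}\not\subset I^{rt}\text{ for all }t\gg 0\right\}.
\]

DiPasquale and Drabkin showed that both numbers are rational when $R_s(I)$ is Noetherian~\cite[Theorem~3.7]{DD20}. Their proof starts from the formula of DiPasquale, Francisco, Mermin, and Schweig~\cite{DFMS19} for $\wrho(I)$ in terms of the Rees valuations of $I$. They evaluate this formula by linear programming, and then pass from $\wrho(I)$ to $\rho(I)$ with the Brian\c{c}on-Skoda theorem. H\`a, Kumar, Nguyen, and Nguyen~\cite{HKNN23} extended the result to pairs of filtrations, again using Rees valuations and finiteness of integral closures.

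The difficulty can be located in an older problem. For ideals $I$ and $J$, Samuel~\cite{S52} considered the supremum $\theta$ of the ratios $r/s$ with $J^s\subset I^r$, and asked whether it is rational. Nagata~\cite{N57} and Rees~\cite{R56} proved that it is. Their theorem yields that of DiPasquale and Drabkin quickly (see Proposition~\ref{prop:reduction}), but quoting it only moves the valuations out of sight: the standard proof, recalled in~\cite[Section~1]{CES07}, normalizes the extended Rees algebra of $I$ and uses the discrete valuations of the resulting Krull ring.

In this note we prove the rationality of $\theta$ directly, and so obtain a self-contained proof of the theorem of DiPasquale and Drabkin (Theorem~\ref{thm:main}). Give the ideal $J^aI^b$ the weight $\theta a+b$. The definition of $\theta$ prevents $J^s$ from lying in a sum of such ideals of weight greater than $\theta s$. If $\theta$ were irrational, however, there would be no ties between weights, and a division argument would put some $J^s$ in just such a sum. This argument borrows an idea from the theory of the Gr\"obner fan of Mora and Robbiano~\cite{MR88} (see~\cite{BT07} for local orders): a Gr\"obner basis involves finitely many inequalities between weights, so it survives a small change of a generic weight. We use no result from that theory, and we have not seen the idea applied to Samuel's question before.

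The note is organized as follows. In Section~\ref{sec:limit} we recall Samuel's limit and relate it to $\rho(I)$ and $\wrho(I)$. In Section~\ref{sec:main} we show that the limit is rational and deduce the main theorem. Section~\ref{sec:remarks} collects a few remarks on the proof.

\section{Resurgence and Samuel's limit}\label{sec:limit}

From now on $R$ is any Noetherian ring and $\N=\{0,1,2,\ldots\}$. We assume that the ideal $I\subset R$ satisfies $I^r\ne I^{r+1}$ for all $r\in\N$. By Nakayama's lemma, this holds for every nonzero proper ideal of a domain. In a polynomial ring it therefore excludes only $0$ and $R$, for which the sets defining $\rho$ and $\wrho$ are empty.

For ideals $A,J\subset R$ put
\[
\ord(A)=\sup\{r\in\N\mid A\subset I^r\}
\qquad\text{and}\qquad
\theta_I(J)=\sup_{s\ge 1}\frac{\ord(J^s)}{s}.
\]
If $J^q\subset I^p$ with $q\ge 1$, then $J^aI^b\subset I^{p\lfloor a/q\rfloor+b}$, so
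\begin{equation}\label{eq:order}
\ord(J^aI^b)\ge \frac{p}{q}\,a+b-p\qquad\text{for all }a,b\in\N.
\end{equation}
Taking $b=0$ gives Samuel's observation~\cite{S52} that $\ord(J^s)/s$ converges to $\theta_I(J)$. We call $\theta_I(J)$ \textit{Samuel's limit}.

The hypothesis on $R_s(I)$ enters only through the following standard fact (see for example~\cite[Theorem~2.1]{HHT07}). We include the usual proof.

\begin{lemma}\label{lem:veronese}
If $R_s(I)$ is Noetherian, there is an integer $c\ge 1$ such that $I^{(cn)}=(I^{(c)})^n$ for all $n\ge 1$.
\end{lemma}
\begin{proof}
The $R$-algebra $R_s(I)$ is generated by homogeneous elements $f_1,\ldots,f_k$ of positive degrees $d_1,\ldots,d_k$. Put $d=d_1\cdots d_k$ and $c=kd$. Every monomial in the $f_i$ is a product of blocks $f_i^{d/d_i}$, each of degree $d$, and a remainder of degree less than $c$. A monomial of degree $cn$ with $n\ge 2$ thus has at least $k$ blocks, and hence a factor of degree $c$. So $I^{(cn)}=I^{(c)}I^{(c(n-1))}$.
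\end{proof}

The dichotomy in the next proposition is known. It is due to Denkert~\cite{D13} in this setting, and it holds for all ideals of a polynomial ring by~\cite[Proposition~2.2]{DD20}. Here it is just a property of convergent sequences.

\begin{proposition}\label{prop:reduction}
Let $c$ be as in Lemma~\ref{lem:veronese} and put $\theta=\theta_I(I^{(c)})$. Then $1\le\theta\le c$ and $\wrho(I)=c/\theta$. Moreover, either $\rho(I)=\wrho(I)$ or the supremum defining $\rho(I)$ is attained.
\end{proposition}
\begin{proof}
Put $J=I^{(c)}$ and $\lambda_s=\ord(I^{(s)})$. From $I^s\subset I^{(s)}\subset I$ and $I^s\not\subset I^{s+1}$ we get $1\le\lambda_s\le s$. Since $\lambda_{cn}=\ord(J^n)$, this gives $1\le \theta\le c$. The sequence $\lambda_s$ is nondecreasing, so comparing $s$ with the neighboring multiples of $c$ shows that $\lambda_s/s\to\theta/c$.

Now $I^{(st)}\not\subset I^{rt}$ means that $\lambda_{st}/(st)<r/s$. For all large $t$, this is true if $s/r<c/\theta$ and false if $s/r>c/\theta$. Hence $\wrho(I)=c/\theta$. Finally,
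\[
\rho(I)=\sup_{s\ge 1}\frac{s}{\lambda_s+1}
\]
is the supremum of a sequence converging to $c/\theta$. The supremum of a convergent sequence is either its limit or one of its terms.
\end{proof}

\section{Samuel's limit and the resurgence are rational}\label{sec:main}

Fix an ideal $J\subset R$ and a real number $\theta>0$. For $m=(a,b)\in\N^2$ and any real number $\eta$, write
\[
P_m=J^aI^b,\qquad w_\eta(m)=\eta a+b,\qquad
F_m=\sum_{w_\theta(n)>w_\theta(m)}P_n,
\]
where $n$ runs over $\N^2$. The weight $w_\eta$ is additive and $P_kP_m=P_{k+m}$, so $P_kF_m\subset F_{k+m}$. We ask whether $J^s=P_{(s,0)}$ can lie in $F_{(s,0)}$. The first lemma, a form of Samuel's rule for the limit of a sum of ideals~\cite{S52}, says that it cannot when $\theta$ is Samuel's limit.

\begin{lemma}\label{lem:never}
If $\theta=\theta_I(J)$, then $J^s\not\subset F_{(s,0)}$ for every $s\ge 1$.
\end{lemma}
\begin{proof}
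Suppose $J^s\subset F_{(s,0)}$. As $J^s$ is finitely generated, $J^s\subset P_{n_1}+\cdots+P_{n_k}$ with $w_\theta(n_i)>\theta s$ for each $i$. Choose a containment $J^q\subset I^p$ with $p/q$ so close to $\theta$ that $\mu=\min_i w_{p/q}(n_i)$ still exceeds $\theta s$. Taking $t$-th powers, we see that $J^{st}$ lies in a sum of ideals $P_n$ with $w_{p/q}(n)\ge t\mu$. By~\eqref{eq:order}, $\ord(J^{st})\ge t\mu-p$. For large $t$ this exceeds $\theta st$, contrary to the definition of $\theta_I(J)$.
\end{proof}

At an irrational weight, on the other hand, any containment $J^s\subset I^r$ whose slope is nearly $\theta$ forces $J^s\subset F_{(s,0)}$.

\begin{proposition}\label{prop:division}
Suppose $\theta$ is irrational. Then there is a real number $\eta<\theta$ such that $J^s\subset F_{(s,0)}$ whenever $J^s\subset I^r$ and $r>\eta s$.
\end{proposition}
\begin{proof}
We first choose $\eta$. The bigraded ring $\bigoplus_m P_m\cong R[Ju,Iv]$ is Noetherian by the Hilbert basis theorem. Its ideal $\bigoplus_m(P_m\cap F_m)$ is therefore generated by finitely many homogeneous elements $g_i\in P_{m_i}\cap F_{m_i}$. Each $g_i$ lies in a sum of finitely many $P_n$ with $w_\theta(n)>w_\theta(m_i)$. Choose $\eta<\theta$ so close to $\theta$ that these finitely many strict inequalities also hold for $w_\eta$.

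Write $n\succ m$ if both $w_\theta(n)>w_\theta(m)$ and $w_\eta(n)>w_\eta(m)$. This relation is invariant under translation. We have $g_i\in\sum_{n\succ m_i}P_n$, and $P_m\cap F_m$ is the sum of the ideals $P_{m-m_i}\,g_i$ with $m-m_i\in\N^2$. Hence
\begin{equation}\label{eq:rewrite}
P_m\cap F_m\subset\sum_{n\succ m}P_n\qquad\text{for all }m\in\N^2.
\end{equation}

Now suppose $J^s\subset I^r$ with $r>\eta s$. Put $e=(s,0)$ and let $f$ be a nonzero element of $J^s=P_e$. Call a finite expression
\[
f=\sum_{n\in E}f_n,\qquad f_n\in P_n,
\]
\textit{admissible} if $w_\eta(n)>w_\eta(e)$ for all $n\in E$. There is one with $E=\{(0,r)\}$, since $f\in I^r$. Because $\theta$ is irrational, $w_\theta$ is injective on $\N^2$. So in any admissible expression a unique $m\in E$ has least $\theta$-weight, and $w_\theta(m)\ne w_\theta(e)$ because $e\notin E$.

If $w_\theta(m)>w_\theta(e)$, then $f\in F_e$, as desired. If $w_\theta(m)<w_\theta(e)$, then $f\in P_e\subset F_m$. Also $f_n\in F_m$ for every $n\in E$ other than $m$. Thus
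\[
f_m=f-\sum_{n\ne m}f_n\in P_m\cap F_m .
\]
By~\eqref{eq:rewrite} we may replace $f_m$ with a sum of terms indexed by points $n\succ m$. After collecting terms we have another admissible expression, whose least $\theta$-weight is strictly larger. Only finitely many points of $\N^2$ have $\theta$-weight below $w_\theta(e)$, so after finitely many replacements we reach the first case.
\end{proof}

\begin{corollary}[Nagata~\cite{N57}, Rees~\cite{R56}]\label{cor:samuel}
If $\theta_I(J)$ is finite, it is rational.
\end{corollary}
\begin{proof}
Suppose $\theta=\theta_I(J)$ is irrational, hence positive, and take $\eta<\theta$ as in Proposition~\ref{prop:division}. By the definition of $\theta_I(J)$ there is a containment $J^s\subset I^r$ with $r/s>\eta$. Then $J^s\subset F_{(s,0)}$, which contradicts Lemma~\ref{lem:never}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I$ be a nonzero proper ideal of $K[x_1,\ldots,x_\ell]$ or, more generally, an ideal of a Noetherian ring with $I^r\ne I^{r+1}$ for all $r$. If $R_s(I)$ is Noetherian, then $\rho(I)$ and $\wrho(I)$ are rational numbers.
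\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reduction} and Corollary~\ref{cor:samuel}, $\wrho(I)=c/\theta_I(I^{(c)})$ is rational. By Proposition~\ref{prop:reduction} again, $\rho(I)$ is either this number or a ratio $s/r$ of positive integers.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{remark}
Irrationality is used only to rule out ties between weights, and Proposition~\ref{prop:division} is false without it. For $I=J=\langle x\rangle\subset K[x]$ and $\theta=1$, we have $J^s\subset I^s$ for all $s$, but $F_{(s,0)}=\langle x^{s+1}\rangle$.
\end{remark}

\begin{remark}
The proof applies when $I^{(s)}$ is replaced by any descending graded family of ideals $\mathfrak{a}_s$ which has Noetherian Rees algebra and satisfies $I^s\subset\mathfrak{a}_s\subset\sqrt{I}$ for $s\ge 1$. The only change is that the bound $\theta\ge 1$ in Proposition~\ref{prop:reduction} becomes $\theta>0$. This covers symbolic powers defined by minimal primes. Unlike the extensions to other rings in~\cite[Section~5]{DD20} and~\cite{HKNN23}, no finiteness of integral closures is assumed.
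\end{remark}

\begin{remark}
The argument proves rationality without computing either invariant. For computations one still wants the valuative formula for $\wrho(I)$ in~\cite[Corollary~3.6]{DD20} and the explicit range of containments to be tested in~\cite[Proposition~2.2]{DD20}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT07}
R.~Bahloul and N.~Takayama, \emph{Local Gr\"obner fans}, C. R. Acad. Sci. Paris, Ser. I \textbf{344} (2007), 147--152.

\bibitem{BH10}
C.~Bocci and B.~Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. \textbf{19} (2010), 399--417.

\bibitem{CES07}
C.~Ciuperc\u{a}, F.~Enescu, and S.~Spiroff, \emph{Asymptotic growth of powers of ideals}, Illinois J. Math. \textbf{51} (2007), 29--39; arXiv:math/0610774.

\bibitem{D13}
A.~Denkert, \emph{Results on containments and resurgences, with a focus on ideals of points in the plane}, Ph.D. thesis, University of Nebraska--Lincoln, 2013.

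\bibitem{DD20}
M.~DiPasquale and B.~Drabkin, \emph{On resurgence via asymptotic resurgence}, arXiv:2003.06980.

\bibitem{DFMS19}
M.~DiPasquale, C.~A. Francisco, J.~Mermin, and J.~Schweig, \emph{Asymptotic resurgence via integral closures}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6655--6676.

\bibitem{GHV13}
E.~Guardo, B.~Harbourne, and A.~Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. \textbf{246} (2013), 114--127.

\bibitem{HKNN23}
T.~H. H\`a, A.~Kumar, H.~D. Nguyen, and T.~T. Nguyen, \emph{Resurgence number of graded families of ideals}, arXiv:2308.16410.

\bibitem{HHT07}
J.~Herzog, T.~Hibi, and N.~V. Trung, \emph{Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. \textbf{210} (2007), 304--322.

\bibitem{MR88}
T.~Mora and L.~Robbiano, \emph{The Gr\"obner fan of an ideal}, J. Symbolic Comput. \textbf{6} (1988), 183--208.

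\bibitem{N57}
M.~Nagata, \emph{Note on a paper of Samuel concerning asymptotic properties of ideals}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{30} (1957), 165--175.

\bibitem{R56}
D.~Rees, \emph{Valuations associated with ideals (II)}, J. London Math. Soc. \textbf{31} (1956), 221--228.

\bibitem{S52}
P.~Samuel, \emph{Some asymptotic properties of powers of ideals}, Ann. of Math. (2) \textbf{56} (1952), 11--21.

\end{thebibliography}

\end{document}
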